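# Phase Transitions and Infinite Fundamental Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze all extremal transitions involving a Calabi–Yau threefold with infinite fundamental group. For the eight families covered by K3 $\times\,T^2$, every nontrivial transition shifts the Hodge numbers by $(5k,-k)$, and we find exactly which $k$ occur for each family. Aspinwall's transition of the Ferrara–Harvey–Strominger–Vafa model is the first of 32 cases. We then show that all eight families are connected to the quintic, while the six families covered by a six-torus are connected to nothing else.

## 1 Introduction

Type II vacua on different Calabi–Yau threefolds can meet at points where the threefold becomes singular. Since Reid's proposal [1] it has been asked how large the resulting web is. All complete intersections in products of projective spaces, the quintic among them, are known to be joined by conifold transitions [2]. Recent work treats toric hypersurfaces as well, and lists the place of the non-simply-connected manifolds among the open questions [3].

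A conifold transition leaves $\pi_1$ unchanged. Aspinwall [4] showed that a more general transition need not. He started from the manifold $({\rm K3}\times T^2)/\mathbb Z_2$ of [5], which has Hodge numbers $(11,11)$ and infinite $\pi_1$, and reached a simply-connected manifold with Hodge numbers $(16,10)$. He suggested that further transitions of this kind might exist, and left open the possibility that all Calabi–Yau manifolds are connected. For finite $\pi_1$, Davies has since developed a general mechanism, the hyperconifold transition [6]. Here we settle the question for infinite $\pi_1$.

The threefolds with infinite $\pi_1$ were classified by Oguiso and Sakurai [7] and by Hashimoto and Kanazawa [8]. There are fourteen deformation classes. Six, of *type A*, are free quotients of abelian threefolds. Eight, of *type K*, have the form

$$X=(S\times E)/G,\qquad G=H\rtimes\langle\iota\rangle,\qquad \iota^2=1,\quad \iota h\iota=h^{-1}\ \ (h\in H).\tag{1}$$

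Here $S$ is a K3 surface, $E$ is an elliptic curve, and $G$ acts faithfully on each. The abelian group $H$ preserves the holomorphic 2-form of $S$ and acts on $E$ by translations. We call the elements of $G\setminus H$ *reflections*. They act freely on $S$, and as $z\mapsto c-z$ on $E$. Every such action gives a threefold of type K, and its deformation class is determined by $H$. The possible groups and the numbers $\rho=h^{1,1}(X)=h^{2,1}(X)$ are given in table 1. The last row is part of our result.

| $H$ | $1$ | $\mathbb Z_2$ | $\mathbb Z_2^2$ | $\mathbb Z_3$ | $\mathbb Z_4$ | $\mathbb Z_5$ | $\mathbb Z_6$ | $\mathbb Z_2\times\mathbb Z_4$ |
|---|---|---|---|---|---|---|---|---|
| $\rho$ | 11 | 7 | 5 | 5 | 4 | 3 | 3 | 3 |
| $k_{\max}$ | 10 | 5 | 4 | 4 | 3 | 2 | 2 | 2 |

*Table 1: The eight families of type K.*

We should fix our terms. A Calabi–Yau threefold is smooth and projective, with trivial canonical bundle and $H^1(\mathcal O)=0$. An *extremal transition* is a diagram

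$$X\rightsquigarrow X^\sharp\longleftarrow Z.\tag{2}$$

The right arrow is a birational morphism from a Calabi–Yau threefold to a normal projective variety. Thus $X^\sharp$ has canonical singularities and trivial dualizing sheaf. The left arrow means that $X^\sharp$ is the special fibre of a flat projective family whose other fibres are deformations of the Calabi–Yau threefold $X$. The base may be a disc or an algebraic curve, since the Hilbert scheme lets us pass between the two.

Two threefolds are *connected* if they are joined by a chain of deformations, flops and extremal transitions, taken in either direction. Birational Calabi–Yau threefolds differ by flops and have the same Hodge numbers and $\pi_1$ [9].

We will prove the following.

**(A)** *Suppose that $X$ or $Z$ in (2) has infinite fundamental group, and that $Z$ is not a deformation of $X$. Then $X$ is of type K, and $X^\sharp$ is a quotient of the form (1) in which the K3 surface has rational double points. The group $\pi_1(Z)$ is $1$, $\mathbb Z_2$ or $\mathbb Z_2^2$, and*

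$$h^{1,1}(Z)=\rho+5k,\qquad h^{2,1}(Z)=\rho-k,\qquad 1\le k\le k_{\max}.\tag{3}$$

*For each $H$, every $k$ in this range occurs.*

**(B)** *Every threefold of type K is connected to the quintic. At most five extremal transitions take it to a complete intersection in a product of projective spaces. A threefold of type A is connected only to its own deformations.*

The transition of [4] is the case $H=1$, $k=1$. For $H=1$ the underlying degeneration of Enriques surfaces to Coble surfaces is classical [10], and the manifolds $Z$ are those of Borcea and Voisin [11]. Our examples are singular members of the equivariant Horikawa models of [8]. Type A is the easy part of (B), since the absence of rational curves on these manifolds is well known [7] and only their degenerations have to be examined.

In section 2 we construct the manifolds $Z$ and the transitions leading to them. In section 3 we show that there are no others, and in section 4 we compute $k_{\max}$. Section 5 gives the route to the quintic, and section 6 contains some remarks.

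## 2 Orbifolds With Fixed Curves

Let $G$ act on $E$ as in (1). Let it also act faithfully on a projective K3 surface $S$, with $H$ preserving the 2-form and the reflections reversing its sign. We now allow the reflections to have fixed points on $S$. The fixed locus of each one is then a disjoint union of smooth curves.

We say that this is a *Coble action* if these fixed curves are rational, the curves of different reflections are disjoint, and $H$ permutes the curves freely. Let $k$ be the number of $H$-orbits of fixed curves. The case $k=0$ is that of (1).

The stabilizer of a point of $E$ is trivial or is generated by one reflection, and each reflection fixes four points of $E$. So $(S\times E)/G$ is singular along $4k$ disjoint rational curves, with transverse singularity $A_1$. Blowing them up gives a Calabi–Yau threefold, which we call $Z(S)$.

To find its Hodge numbers, let $m$ and $n$ be the dimensions of the $+1$ and $-1$ eigenspaces of $\iota$ on $H^2(S,\mathbb Q)^H$. The Künneth formula gives

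$$h^{1,1}(Z(S))=m+1+4k,\qquad h^{2,1}(Z(S))=n-1.$$

The number of fixed points of a symplectic automorphism of finite order depends only on its order [12]. By the Lefschetz formula, $m+n$ therefore depends only on $H$. The same formula gives

$$m-n=\frac1{|H|}\sum_{g\notin H}\bigl(\chi(S^g)-2\bigr)=2k-2.$$

Comparing with the case $k=0$, we obtain the Hodge numbers $(\rho+5k,\rho-k)$. The $-1$ eigenspace contains the 2-form and its conjugate, so $n\ge2$ and

$$k\le\rho-1.\tag{4}$$

Now take $k\ge1$, and let $G'\subset G$ be generated by the reflections which have fixed points on $S$. The space $(S\times E)/G$ is the quotient of the simply-connected space $S\times\mathbb C$ by an extension of $G$ by $\pi_1(E)$. Its fundamental group is this extension modulo the subgroup generated by elements with fixed points [13]. Those elements are the identity and all the lifts of the reflections just mentioned, and the lifts generate a subgroup containing $\pi_1(E)$. The blow-up does not change $\pi_1$, so

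$$\pi_1(Z(S))=G/G'.\tag{5}$$

Since $hgh^{-1}=h^2g$ for any reflection $g$, this is a quotient of $H/H^2$. Hence it is $1$, $\mathbb Z_2$ or $\mathbb Z_2^2$.

We will often use the following fact, which is seen by linearizing the action.

$(*)$ *If an automorphism of finite order acts fibrewise on a family over a curve, its fixed locus is smooth over the curve wherever the family is smooth.*

We claim that $Z(S)$ is reached from a threefold of type K. Contract $j$ of the orbits of fixed curves, where $1\le j\le k$, to obtain a nodal projective K3 surface $S_0$. The stabilizer of a node is generated by one reflection. This fixes the exceptional curve and acts as $-1$ on its normal bundle, so it acts as $-1$ on the coordinates of the node $x_1x_2=x_3^2$. It therefore preserves the local smoothing

$$x_1x_2-x_3^2=\epsilon,\tag{6}$$

and acts freely on it for $\epsilon\ne0$.

The Kuranishi space of $S_0$ is smooth, and it maps submersively onto the product of the smoothing parameters of the nodes [14]. Taking $G$-invariants, we find an equivariant deformation $S_t$ which smooths every node to first order. The deformation is projective, because the obstruction to extending a $G$-linearized ample bundle lies in $H^2(\mathcal O)^G=0$. By (6) no fixed points survive near the nodes, and by $(*)$ the other fixed curves persist. Thus $S_t$ has a Coble action with $k-j$ orbits.

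Taking $j=k$ gives a transition

$$(S_t\times E)/G\ \rightsquigarrow\ (S_0\times E)/G\ \longleftarrow\ Z(S)\tag{7}$$

whose left side is of type K. Taking $j<k$ shows that once some value of $k$ occurs, so do all smaller values.

## 3 Degenerations

Now consider an arbitrary transition (2), and let $\mathcal X\to C$ be the smoothing of $X^\sharp$ over a curve. We shrink $C$ and pass to finite covers of it as needed. This does not affect the special fibre.

First, $\pi_1(X)$ surjects onto $\pi_1(Z)$. Over a small disc, $\mathcal X$ is normal and retracts onto $X^\sharp$. So $\pi_1(X^\sharp)$ is a quotient of $\pi_1(\mathcal X\setminus X^\sharp)$. The latter is generated by $\pi_1(X)$ and a small loop around a smooth point of $X^\sharp$, and this loop bounds a disc in $\mathcal X$. Finally $\pi_1(X^\sharp)=\pi_1(Z)$, because the singularities are canonical [15]. If either end of (2) has infinite $\pi_1$, it follows that $X$ is of type A or K.

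Call a flat projective family over $C$ *mild* if its general fibre is smooth, its special fibre has canonical singularities, and its relative canonical sheaf is trivial. The family $\mathcal X$ is mild. We need a known variant of the Matsusaka–Mumford theorem [16]: *an isomorphism between the polarized generic fibres of two mild polarized families extends to the families.*

We recall the proof. Let $t$ be a local parameter on $C$, and let $\Omega,\Omega'$ generate the two relative canonical sheaves. We may assume that $\Omega'=t^r\Omega$ with $r\geq0$. By inversion of adjunction [17, Theorem 5.50], the special fibre of the first family is the only divisor over $t=0$, on any birational model, along which $\Omega\wedge dt/t$ has a pole. But this form has a pole along the special fibre of the second family, because $\Omega'\wedge dt/t$ does. So the families are isomorphic in codimension one. Their relatively ample bundles correspond, and hence the families are isomorphic.

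We now build a second mild family to compare with $\mathcal X$. The geometric generic fibre of $\mathcal X$ is isomorphic, as an abstract scheme, to a very general closed fibre. After a base change we may therefore write the generic fibre as a free quotient $A/G$ of an abelian threefold, or in the form (1), over the function field of $C$. We may also assume that all local monodromies are unipotent.

Let $N$ be the logarithm of the monodromy. By a theorem of Wang [18], a canonical special fibre implies that $N$ annihilates the line $F^3$ of the limit Hodge filtration.

In type K this line is spanned by a product $\omega\otimes\eta\in H^2(S)\otimes H^1(E)$, so

$$N\omega\otimes\eta+\omega\otimes N\eta=0.$$

As $N$ is nilpotent, $N\omega=0$ and $N\eta=0$. For a K3 surface or an elliptic curve, a nonzero $N$ does not annihilate the limit of the holomorphic form. Both monodromies are therefore trivial.

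In type A the line is $\Lambda^3F^1$, where $F^1\subset H^1(A)$, so $NF^1\subset F^1$. The weight filtration on $H^1(A)$ satisfies $H^1=F^1+W_1$, $NW_1=0$, $\operatorname{im}N\subset W_0$ and $F^1\cap W_0=0$. Again $N=0$.

An abelian variety with trivial monodromy has good reduction. A polarized K3 surface with trivial monodromy extends, after base change, to a polarized family whose special fibre $S_0$ has only rational double points [19].

We apply these facts using the pull-back of a relatively ample bundle on $\mathcal X$. In type K the pull-back is a product of bundles on $S$ and $E$, because $H^1(\mathcal O_S)=0$. All these polarizations are $G$-invariant, so the action of $G$ extends to the new families by the uniqueness statement above. It is faithful on their special fibres by $(*)$.

The action preserves the relative 3-form, so the quotient family is mild. The norm of the polarization is relatively ample on it, and on the generic fibre it is a power of the original bundle. Using uniqueness once more, we conclude that

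$$X^\sharp\cong A_0/G\qquad\text{or}\qquad X^\sharp\cong(S_0\times E_0)/G,\tag{8}$$

where $A_0$ is an abelian threefold and $E_0$ is an elliptic curve.

In type A, $(*)$ shows that $G$ acts freely on $A_0$. Then $X^\sharp$ is smooth, and $Z=X^\sharp$ is a deformation of $X$.

In type K, $(*)$ shows that a reflection $g$ can fix only singular points of $S_0$. Let $p$ be such a point. Near $p$, the family of K3 surfaces embeds equivariantly as a hypersurface in $\mathbb C^3\times C$, with $g$ acting linearly on $\mathbb C^3=T_pS_0$. If $g$ had an eigenvalue $+1$, its fixed locus would meet this hypersurface in dimension at least one. That is impossible, since $g$ acts freely on the general fibre and has finitely many fixed points on $S_0$. So $g$ acts as $-1$ on $T_pS_0$.

The stabilizer of $p$ acts faithfully on $T_pS_0$, so no other reflection fixes $p$. No element $h\ne1$ of $H$ fixes $p$ either, for then $hg$ would. On the minimal resolution $S$ of $S_0$, the fixed curves are exceptional curves over such points. Thus $G$ acts on $S$ by a Coble action, and $Z$ is birational to $Z(S)$.

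Threefolds of type A or K have no flops. In type A there are no rational curves. In type K a rational curve lifts to some $S\times\{e\}$ and moves with $e$, so it cannot be the curve of a small contraction. In particular, if $k=0$ then $Z\cong Z(S)$, which is a deformation of $X$.

This proves the statement about type A in (B). Together with section 2 it proves (A), apart from the value of $k_{\max}$.

## 4 Counting the Transitions

Table 1 asserts that the bound (4) is attained except when $H=\mathbb Z_2$. We deal with the exception first.

Let $H=\{1,h\}$, and suppose that $k=6$. Call the fixed curves $C_i$ and $hC_i$, for $i=1,\dots,6$. The sublattice of $H^2(S,\mathbb Z)$ on which $h=-1$ is $E_8(-2)$ [20]. The classes $w_i=C_i-hC_i$ lie in it and correspond to six orthogonal roots of $E_8$.

Modulo 2 these roots span a totally isotropic subspace of $E_8/2E_8$, whose dimension is at most 4. So there are at least three nonempty sets $I\subset\{1,\dots,6\}$ for which

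$$\sum_{i\in I}w_i\ \text{ is divisible by 2 in }E_8(-2).\tag{9}$$

Since $E_8$ is even, each such set has exactly four elements.

Let $J$ be the set of $i$ for which $C_i$ is fixed by $\iota$, and let $\pi:S\to S/\iota$ be the quotient. For $i\notin J$ we have $hC_i=\iota C_i$, and so $\pi_*w_i=0$. Pushing (9) forward shows that

$$\sum_{i\in I\cap J}\bigl(\pi(C_i)+\pi(hC_i)\bigr)$$

is divisible by 2 in $\operatorname{Pic}(S/\iota)$. Suppose this were a nonempty proper part of the branch curve of $\pi$. The double cover branched along it would then pull back, after normalization, to a connected unramified double cover of $S$. Since $S$ is simply connected, $I\cap J$ is empty or equal to $J$.

The same argument with $h\iota$ applies to the complement $J^c$. Hence $I$ is $J$, $J^c$ or the whole set. The last has six elements, so there are at most two choices for $I$. This contradiction shows that $k\le5$.

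It remains to give an example with $k=k_{\max}$ for each group. For $H=1$, Nikulin's classification [21] contains an involution fixing exactly ten rational curves, with invariants $(r,a,\delta)=(20,2,1)$.

For the other groups we use double covers of $\mathbb P^1\times\mathbb P^1$,

$$S_0:\ w^2=F(u,v),\qquad \iota:(u,v,w)\mapsto(1/u,\,1/v,\,-w).\tag{10}$$

Here $F$ is a Laurent polynomial with exponents between $-2$ and $2$, and $F(1/u,1/v)=F(u,v)$. The group $H\subset(\mathbb C^*)^2$ rescales $u$ and $v$, and preserves $F$ and $w$. The branch curve $D$ is given by $u^2v^2F=0$ and has bidegree $(4,4)$. If $D$ has only nodes and tacnodes, the minimal resolution $S$ of $S_0$ is a K3 surface. Its 2-form $du\wedge dv/(uvw)$ transforms as required.

The reflection $h\iota$ fixes exactly those points of $S_0$ which lie over points of $D$ with $(u^2,v^2)=h$. Around such a point $(u_0,v_0)$, put

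$$a=\frac{u-u_0}{u+u_0},\qquad b=\frac{v-v_0}{v+v_0}.\tag{11}$$

The reflection acts as $-1$ on $(a,b,w)$. So $F$ is even in $(a,b)$, the point is singular, and every exceptional curve of its first blow-up is fixed.

A node of $D$ thus gives one fixed curve on $S$. A tacnode gives a chain of three curves, of which the outer two are fixed; the middle one is not, because the fixed locus is smooth. Since $H$ acts freely on $(\mathbb C^*)^2$, we have a Coble action. Counting only the points with $(u^2,v^2)\in H$,

$$k\,|H|=\#\{\text{nodes}\}+2\,\#\{\text{tacnodes}\}.$$

The examples are listed in table 2. There $\varepsilon_n=e^{2\pi i/n}$, $\sigma=uv+1/(uv)$ and $\tau=u/v+v/u$. The invariance of each $F$ is checked by substitution.

| $H$ | generators | $u^2v^2F$ | nodes, tacnodes | $k$ |
|---|---|---|---|---|
| $\mathbb Z_2$ | $(-1,-1)$ | $u^2v^2(4+2\sigma+2\tau-\sigma^2-\sigma\tau-\tau^2)$ | 2, 4 | 5 |
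| $\mathbb Z_2^2$ | $(-1,1),(1,-1)$ | $(u^4-1)(v^4-1)$ | 16, 0 | 4 |
| $\mathbb Z_3$ | $(\varepsilon_3,\varepsilon_3)$ | $(u+v)\prod_{\zeta^3=1}(u+v-2\zeta uv-2\zeta^{-1})$ | 6, 3 | 4 |
| $\mathbb Z_4$ | $(i,-1)$ | $(u^2v+1)(u^2+v)(v^2+1)$ | 12, 0 | 3 |
| $\mathbb Z_5$ | $(\varepsilon_5,\varepsilon_5^2)$ | $(v^3-u)(u^3v-1)$ | 10, 0 | 2 |
| $\mathbb Z_6$ | $(\varepsilon_6,\varepsilon_6^2)$ | $(v^3-1)(u^4v-1)$ | 12, 0 | 2 |
| $\mathbb Z_2\times\mathbb Z_4$ | $(i,i),(1,-1)$ | $(u^4-1)(v^4-1)$ | 16, 0 | 2 |

*Table 2: Coble actions with the largest value of $k$.*

Let us verify the singularities. In every row but the first, $D$ is a union of smooth rational curves. In five of these rows the components meet as follows:

- for $\mathbb Z_2^2$ and $\mathbb Z_2\times\mathbb Z_4$, at $u^4=v^4=1$;
- for $\mathbb Z_4$, at $u^4=1$, $v=-u^2$, and at $v^2=-1$, $u^2=\pm v$;
- for $\mathbb Z_5$, at $u=v^3$, $v^{10}=1$;
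- for $\mathbb Z_6$, at $v^3=1$, $u^2=\pm v$.

In each case the number of points equals the sum of the pairwise intersection numbers of the components. So all the points are nodes.

For $\mathbb Z_3$ there are four curves of bidegree $(1,1)$. The first meets the one labelled $\zeta$ at the two points $v=-u$, $u^2=\zeta$. The curves labelled $\zeta$ and $\zeta'$ meet only at $u=v=-\zeta\zeta'$, with multiplicity two. This gives six nodes and three tacnodes.

For $\mathbb Z_2$, the coefficient of $u^2$ in $F$ is $-(v^2+1+v^{-2})$, which has four simple roots. By symmetry $D$ is smooth outside $(\mathbb C^*)^2$. Inside, it is the preimage of a smooth conic in the $(\sigma,\tau)$ plane, under a covering with double ramification over the four lines $\sigma=\pm2$ and $\tau=\pm2$.

On $\tau=2$ the equation of the conic restricts to $4-\sigma^2$, and on $\tau=-2$ to $-(\sigma-2)^2$. The same holds with $\sigma$ and $\tau$ exchanged. So the conic meets the four lines only at three corners of the square they form. It is transverse to both lines at $(2,2)$, and tangent to one line at each of $(2,-2)$ and $(-2,2)$. Each corner has two preimages, which gives two nodes and four tacnodes.

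All the singular points just listed satisfy $(u^2,v^2)\in H$. The values of $k$ follow, and the proof of (A) is complete.

The lists also show which reflections have fixed points. In the first six rows, all of them do. In the last row they are the $h\iota$ with $h\in\{\pm1\}^2$, which are exactly the reflections in a subgroup $G'$ of index two.

## 5 The Route to the Quintic

By (7), it is enough to connect one manifold $Z(S)$ to the quintic for each $H$. We use the surfaces of table 2, and for $H=1$ we take $u^2v^2F=(u^4-1)(v^4-1)$. In all cases every reflection in $G'$ has a fixed point, and $G'=G$ unless $H=\mathbb Z_2\times\mathbb Z_4$.

The following standard observation saves us from analyzing any more complicated singularities.

$(**)$ *Let $V$ be an integral projective Gorenstein threefold with trivial dualizing sheaf. If $V$ is birational to a Calabi–Yau threefold $Z$, then $V$ is normal and has a resolution $Z'\to V$ with $Z'$ a Calabi–Yau threefold related to $Z$ by flops.*

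Indeed, for any resolution $\mu:\tilde V\to V$ we have $\mu_*\omega_{\tilde V}\subset\mathfrak c\,\omega_V\subset\omega_V$, where $\mathfrak c$ is the conductor ideal. The 3-form of $Z$ is a nonzero section of the first sheaf, so it generates $\omega_V\cong\mathcal O_V$. Hence $V$ is normal and canonical. A $\mathbb Q$-factorial terminalization $Z'$ of $V$ is a minimal model of $Z$. It therefore differs from $Z$ by flops, and is smooth [9].

Our aim is to find such a $V$, birational to $(S_0\times E)/G'$, which is a double cover of a simple smooth threefold.

Let $\Sigma\subset E$ be the set of points fixed by reflections in $G'$. For each $e\in\Sigma$, choose a point $(u_e,v_e)\in D$ fixed by the reflection which fixes $e$. We choose once for each $G$-orbit and transport by $G$.

We require that neither $u_e$ nor $v_e$ be constant on $\Sigma$. For $H\ne1$ this is automatic, since $H\cap G'$ acts nontrivially on both coordinates. For $H=1$ we take $(1,1)$ at two points of $\Sigma$ and $(-1,-1)$ at the other two.

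Consider the ruled surface $\mathbb P^1\times E$, with coordinates $(u,z)$. For each $e\in\Sigma$, blow up the point $(u_e,e)$ and contract the old fibre. Let $y$ be the flat coordinate on $E$ centred at $e$, and take $a$ as in (11) with $u_0=u_e$. The new fibre coordinate is $\alpha=a/y$, and the reflection acts by $(\alpha,y)\mapsto(\alpha,-y)$.

The quotient by $G'$ is therefore a $\mathbb P^1$-bundle $R_1$ over $E/G'\cong\mathbb P^1$, with local coordinates $\alpha$ and $x=y^2$. In the same way $v$ gives a bundle $R_2$, with fibre coordinate $\beta=b/y$. Put

$$P=R_1\times_{\mathbb P^1}R_2.$$

This is a smooth model of $(\mathbb P^1\times\mathbb P^1\times E)/G'$.

The inverse square of the 3-form of $S_0\times E$ is

$$\Phi=F(u,v)\,(u\partial_u\wedge v\partial_v\wedge\partial_z)^2.$$

It is $G$-invariant, and so defines a section of $-2K_P$ which is regular away from the fibres over the image of $\Sigma$. Near one of these fibres write $\Phi=f(a,b)(\partial_a\wedge\partial_b\wedge\partial_y)^2$. The polynomial $f$ has degree at most 4 in each variable. It is even, and $f(0,0)=0$. Since $da\wedge db\wedge dy=\frac12y\,d\alpha\wedge d\beta\wedge dx$, we have

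$$\Phi=\frac{4f(\alpha y,\beta y)}{y^2}\,(\partial_\alpha\wedge\partial_\beta\wedge\partial_x)^2.\tag{12}$$

The coefficient is a polynomial in $\alpha,\beta,x$, of degree at most 4 in each of $\alpha$ and $\beta$. So $\Phi$ is regular on all of $P$. This is the step which uses the fixed points.

The double cover $V\to P$ defined by $\Phi$ is therefore Gorenstein with trivial dualizing sheaf. It is integral and birational to $(S_0\times E)/G'$, whose function field is obtained from that of $P$ by taking a square root of $\Phi$.

Next we identify the bundles. The invariant form $du\wedge dz/u$ descends to $R_1$, where near a special fibre it reads

$$\frac{d\alpha\wedge dx}{1-\alpha^2x}.$$

It has no zeros, so its polar curve $\Gamma$ is anticanonical. This curve is an irreducible bisection, because the reflections exchange $u=0$ and $u=\infty$. It meets each special fibre at $\alpha=\infty$.

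If $R_1$ is the Hirzebruch surface $\mathbb F_{n_1}$, its minimal section has intersection number $2-n_1$ with $\Gamma$. Thus $n_1\le2$. If $n_1=2$, the section is disjoint from $\Gamma$. It then lifts to a map $E\to\mathbb P^1$ which omits $0$ and $\infty$, and which takes the value $u_e$ at each $e\in\Sigma$. Such a map is constant, contrary to our choice. Hence $n_1\le1$, and likewise $n_2\le1$.

Now $\mathbb F_0=\mathbb P^1\times\mathbb P^1$, and $\mathbb F_1$ is a hypersurface of bidegree $(1,1)$ in $\mathbb P^1\times\mathbb P^2$. So $P$ is a complete intersection in a product of three projective spaces, and

$$-K_P=\mathcal O(2-n_1-n_2,\,2,\,2)$$

is generated by sections. By Bertini's theorem, a general section of $-2K_P$ defines a smooth double cover $V_t$. This is a Calabi–Yau threefold, and it smooths the double cover defined by any other nonzero section.

Take general polynomials $q_0,q_1,q_2$ of the multidegree of $-K_P$. The hypersurface

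$$Y=\{q_0\lambda^2+q_1\lambda\nu+q_2\nu^2=0\}\subset P\times\mathbb P^1$$

is a smooth Calabi–Yau complete intersection in a product of projective spaces. It is birational to the double cover $V_0\to P$ defined by $q_1^2-4q_0q_2$.

When $G'=G$, we apply $(**)$ to $V$ and to $V_0$. This gives transitions

$$V_t\rightsquigarrow V\longleftarrow Z',\qquad V_t\rightsquigarrow V_0\longleftarrow Y',\tag{13}$$

where $Z'$ and $Y'$ differ from $Z(S)$ and $Y$ by flops. Together with (7), these are three transitions joining $X$ to $Y$. By [2], $Y$ is connected to the quintic.

There remains $H=\mathbb Z_2\times\mathbb Z_4$. Here the generator $\theta$ of $G/G'$ acts on the whole construction, and $Z(S)$ is birational to $V/\theta$.

The involution $\theta$ fixes two points of $E/G'$. They come from points of $E$ fixed by reflections outside $G'$. No modification was made over these points, so $\theta$ acts there as the original reflection. It therefore has isolated fixed points on $R_1$, $R_2$ and $P$. The section $\Phi$ is nonzero at the fixed points on $P$, because these reflections act freely on $S_0$.

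This excludes $R_i=\mathbb F_1$. For $\theta$ would preserve the $(-1)$-section, and would act on its normal bundle with opposite signs at the two fixed points. The fixed point with sign $+1$ would not be isolated.

So $P=(\mathbb P^1)^3$, and in suitable coordinates

$$V:\ w^2=f(y_1,y_2,y_3),\qquad\theta:(y_1,y_2,y_3,w)\mapsto-(y_1,y_2,y_3,w).$$

The sign of $w$ is forced by the invariance of the 3-form. The polynomial $f$ is even, has degree at most 4 in each variable, and is nonzero at the eight corners $\{0,\infty\}^3$ of $P$. Thus $\theta$ acts freely on $V$.

The eight monomials with exponents in $\{0,4\}$ are even and have no common zero. A general even $f$ therefore gives a smooth $V_t$ on which $\theta$ acts freely. By $(**)$, the Calabi–Yau threefold $V_t/\theta$ has a transition to a birational model of $Z(S)$.

Now take $f$ general among the even polynomials in which the coefficients of $1$ and $(y_1y_2y_3)^4$ vanish. The other six monomials with exponents in $\{0,4\}$ vanish together only at $(0,0,0)$ and $(\infty,\infty,\infty)$. At these two points $f$ has a general quadratic leading term. The double cover thus has two nodes and is otherwise smooth, and the nodes are the only fixed points of $\theta$.

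Blow up the nodes. The 3-form acquires a simple zero along each exceptional quadric, and $\theta$ fixes these quadrics pointwise. So the quotient is a smooth Calabi–Yau threefold $Z_1$. It is reached from $V_t/\theta$ by a hyperconifold transition in the sense of [6].

In terms of the invariants $x=y_1^2$, $\alpha=y_2/y_1$, $\beta=y_3/y_1$ and $W=w/y_1$, the threefold $Z_1$ is birational to

$$W^2=f(y_1,\alpha y_1,\beta y_1)/y_1^2.$$

The monomials of $f$ have even total degree between 2 and 10. The right side is therefore a polynomial of degree at most 4 in each of $x,\alpha,\beta$. This is once more a double cover of $(\mathbb P^1)^3$ defined by a section of $-2K$, so (13) applies with $Z_1$ in place of $Z(S)$. We have used five transitions in all, and (B) is proved.

## 6 Remarks

For $H=1$, a Coble action with $k\geq1$ is an involution whose Nikulin invariants satisfy $r=10+k$ and $a=12-k$ [21]. There are eleven such families, one for each $k$ from 1 to 10 and a second for $k=8$. Up to flops, the corresponding Borcea–Voisin manifolds are exactly the neighbours of the manifold of [5]. Their Hodge numbers run from $(16,10)$ to $(61,1)$.

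In [4] the lattice governing these degenerations is said to contain only one pair of vectors of square $-2$, and no way was found to continue past $k=1$. That lattice is $U\oplus U(2)\oplus E_8(-2)$, which has infinitely many such vectors. It is this that allows the sequence to go on.

Each unit of $k$ adds five to $h^{1,1}$ and subtracts one from $h^{2,1}$. For the type IIB string, this is the change produced by Higgsing $SU(2)$ with four doublets, as identified for $H=1$, $k=1$ in [4, 5]. It is natural to expect the same field theory in the other seven families. We have not constructed the heterotic duals which would confirm this.

The detour needed for $H=\mathbb Z_2\times\mathbb Z_4$ has a simple cause. Here $k\le2$, so at most two conjugacy classes of reflections have fixed points, whereas $G/H^2\cong\mathbb Z_2^3$ needs three generators. By (5), no single transition takes this manifold to a simply-connected one. For the other seven groups, the examples of section 4 do so.

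Two questions are left open. We have not counted the deformation classes of $Z(S)$ for given $H\neq1$ and $k$. Nor do our arguments decide whether all threefolds with finite fundamental group are connected. For infinite fundamental group the question raised in [4] now has a complete answer: such a threefold is connected to the quintic precisely when it is covered by K3 $\times\,T^2$.

## References

[1] M. Reid, *The moduli space of 3-folds with K = 0 may nevertheless be irreducible*, Math. Ann. 278 (1987) 329.

[2] P. S. Green and T. Hübsch, *Connecting moduli spaces of Calabi–Yau threefolds*, Commun. Math. Phys. 119 (1988) 431. For a rigorous proof see S.-S. Wang, *On the connectedness of the standard web of Calabi–Yau 3-folds and small transitions*, arXiv:1603.03929.

[3] L. B. Anderson, J. Gray, R. Nally and W. Taylor, *An elliptic approach to Reid's fantasy*, arXiv:2606.08427.

[4] P. S. Aspinwall, *An N=2 dual pair and a phase transition*, hep-th/9510142.

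[5] S. Ferrara, J. A. Harvey, A. Strominger and C. Vafa, *Second-quantized mirror symmetry*, Phys. Lett. B361 (1995) 59.

[6] R. Davies, *Quotients of the conifold in compact Calabi–Yau threefolds, and new topological transitions*, Adv. Theor. Math. Phys. 14 (2010) 965; *Classification and properties of hyperconifold singularities and transitions*, arXiv:1309.6778.

[7] K. Oguiso and J. Sakurai, *Calabi–Yau threefolds of quotient type*, math/9909175.

[8] K. Hashimoto and A. Kanazawa, *Calabi–Yau threefolds of type K (I): Classification*, arXiv:1409.7601; *(II): Mirror symmetry*, arXiv:1511.08778.

[9] J. Kollár, *Flops*, Nagoya Math. J. 113 (1989) 15.

[10] D. R. Morrison, *Semistable degenerations of Enriques' and hyperelliptic surfaces*, Duke Math. J. 48 (1981) 197; I. Dolgachev and S. Kondō, *The rationality of the moduli spaces of Coble surfaces and of nodal Enriques surfaces*, Izv. Math. 77 (2013) 509.

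[11] C. Voisin, *Miroirs et involutions sur les surfaces K3*, Astérisque 218 (1993) 273; C. Borcea, *K3 surfaces with involution and mirror pairs of Calabi–Yau manifolds*, in Mirror Symmetry II, AMS/IP, 1997.

[12] V. V. Nikulin, *Finite automorphism groups of Kähler K3 surfaces*, Trans. Moscow Math. Soc. 38 (1980) 71.

[13] M. A. Armstrong, *The fundamental group of the orbit space of a discontinuous group*, Proc. Camb. Phil. Soc. 64 (1968) 299.

[14] D. Burns and J. Wahl, *Local contributions to global deformations of surfaces*, Invent. Math. 26 (1974) 67.

[15] J. Kollár, *Shafarevich maps and plurigenera of algebraic varieties*, Invent. Math. 113 (1993) 177.

[16] T. Matsusaka and D. Mumford, *Two fundamental theorems on deformations of polarized varieties*, Amer. J. Math. 86 (1964) 668. For the Calabi–Yau setting see Y. Zhang, *Completion of the moduli space for polarized Calabi–Yau manifolds*, arXiv:1410.2979.

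[17] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[18] C.-L. Wang, *On the incompleteness of the Weil–Petersson metric along degenerations of Calabi–Yau manifolds*, Math. Res. Lett. 4 (1997) 157.

[19] V. S. Kulikov, *Degenerations of K3 surfaces and Enriques surfaces*, Math. USSR Izv. 11 (1977) 957; U. Persson and H. Pinkham, *Degeneration of surfaces with trivial canonical bundle*, Ann. of Math. 113 (1981) 45; N. I. Shepherd-Barron, *Extending polarizations on families of K3 surfaces*, in The Birational Geometry of Degenerations, Birkhäuser, 1983.

[20] D. R. Morrison, *On K3 surfaces with large Picard number*, Invent. Math. 75 (1984) 105.

[21] V. V. Nikulin, *Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections*, J. Soviet Math. 22 (1983) 1401.
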